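\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{keywords}{Keywords}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Trs}{\operatorname{Tr}_s}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Khat}{\widehat K_{\mathrm{ch}}}

\begin{document}
\title{Uniqueness of the transgression of the families index theorem and of the direct image for multiplicative $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berthomieu transgressed the families index theorem for the fibral Euler operator by a form $\tau$, and characterised $\tau$ for vector bundles whose rational Chern classes vanish. Here $\tau$ is characterised for all vector bundles and all proper submersions. It is the only functorial and additive transgression which satisfies the projection formula and is unchanged when two pieces of the bundle are exchanged.

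The same properties determine the direct image for free multiplicative (or differential) $K$-theory, with no loss of torsion. They also determine the $\eta$-forms of arbitrary Dirac operators on even dimensional fibres.

Finally, the transgressions which have all these properties except the last one are classified. It follows that the earlier axioms do not determine $\tau$, even with the projection formula and for a bundle which is trivial on the fibres.
\begin{keywords} families index, $\eta$-forms, multiplicative $K$-theory, excision, proper submersions.
\end{keywords}
\noindent\textbf{AMS-classification:} Primary: 58J28, 19L50, secondary: 58J20, 19K56, 55R40.
\end{abstract}

\section{Introduction:}
Let $\pi\colon M\to B$ be a proper submersion of compact manifolds with closed fibres $Z$ of dimension $n$. A vertical metric and a horizontal distribution, together denoted by $g$, define a connection $\nabla_{\!TZ}$ and an Euler form $e(\nabla_{\!TZ})$. The fibral operator $d+d^*$ defines a direct image $\pi_*^{\Eu}\colon K^0(M)\to K^0(B)$.

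Consider a complex vector bundle $\xi$ on $M$ and a graded bundle $F=F^+\oplus F^-$ on $B$, both with connections, and a \emph{link} $\ell$, that is, a stable isotopy class of isomorphisms between $F$ and the analytic index of $\xi$. To such data Berthomieu \cite{B2,B3} attaches an odd form $\tau$ on $B$, modulo exact forms, with
\begin{equation}\label{trans}
d\tau=\int_{M/B}e(\nabla_{\!TZ})\ch(\nabla_{\!\xi})-\ch(\nabla_{\!F}),
\end{equation}
where $\ch(\nabla_{\!F})=\ch(\nabla_{\!F^+})-\ch(\nabla_{\!F^-})$. It is a version of the $\eta$-form of Bismut and Cheeger \cite{BC}. It is functorial and additive, and real for unitary connections. It vanishes when $\xi$ is flat and $F$ is its fibral cohomology with the induced flat connection. It yields a direct image $\pi_!^{\Eu}$ for the free multiplicative $K$-theory $\Khat$ of \cite{B1}, which is differential $K$-theory with complex forms.

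In \cite[\S2.7.2]{B2}, equation \eqref{trans}, functoriality, additivity and nullity on flat bundles are shown to determine $\tau$ \emph{when the rational Chern classes of $\xi$ vanish}. The remark following that theorem raises three problems:
\begin{enumerate}
\item to reach the bundles which are rationally trivial on the fibres, by means of a relation between $\xi$ and $\xi\otimes\pi^*\zeta$;
\item to characterise $\tau$ in general, for which the analogy with deformation to the normal cone in \cite{Weng} is suggested;
\item to characterise $\tau$ without links, modulo $\ch K^1(B)$ and not merely modulo rational cohomology.
\end{enumerate}
We solve the second and third problems, and show that the projection formula does not solve the first.

The missing property is a form of locality. Suppose that two disjoint open subsets of $M$ are isomorphic over $B$, with their geometry, and that the restrictions of $\xi$ to them are identified outside a compact set. The two restrictions can then be \emph{exchanged}. This produces a bundle $\xi'$ whose index is canonically linked to that of $\xi$ (see \S\ref{s:exchange}).

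\begin{theorem}\label{main}
Fix $n\geq0$. There is exactly one way to associate to all data $(\pi,g,\xi,\nabla_{\!\xi},F,\nabla_{\!F},\ell)$ with $n$-dimensional fibres an odd form $\sigma$ on $B$, modulo exact forms, with the following properties.
\begin{itemize}
\item[\rm(T)] $\sigma$ satisfies \eqref{trans}.
\item[\rm(N)] $\sigma$ is invariant under isomorphisms of data and commutes with pullbacks by smooth maps $B'\to B$.
\item[\rm(A)] $\sigma$ is additive for direct sums and for disjoint unions over $B$. It does not change when the same bundle with connection is added to $F^+$ and to $F^-$.
\item[\rm(P)] If $\zeta$ is a bundle on $B$, and $\nabla_{\!\xi}$ and $\nabla_{\!\zeta}$ are unitary, then tensoring $(\xi,F,\ell)$ by $\zeta$ multiplies $\sigma$ by $\ch(\nabla_{\!\zeta})$.
\item[\rm(E)] $\sigma$ does not change under an exchange.
\end{itemize}
This unique solution is $\tau$.
\end{theorem}

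There is no hypothesis on $\xi$ or on the fibres, which need not be orientable. Nullity on flat bundles is not assumed. For uniqueness, (E) is needed only to move a ball bundle from $M$ to a linear sphere bundle. This is the real counterpart of deformation to the normal cone.

\begin{theorem}\label{direct}
The direct images $\pi^{\Eu}_!\colon\Khat(M)\to\Khat(B)$ are the only homomorphisms which lift $\pi_*^{\Eu}$, satisfy
\[\widehat{\ch}(\pi_!x)=\int_{M/B}e(\nabla_{\!TZ})\,\widehat{\ch}(x),\]
commute with pullbacks, are additive for disjoint unions, satisfy the projection formula for bundles with unitary connection on $B$, and are invariant under exchanges.
\end{theorem}

The role of (E) can be described exactly. For a closed connected manifold $Z$, let $E_Z\to B\mathrm{Diff}(Z)$ be the universal bundle. Let $o$ be the complexified orientation system of the vertical tangent bundle.

\begin{theorem}\label{classif}
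The solutions of {\rm(T), (N), (A), (P)} are exactly the forms
\[\sigma=\tau+\int_{M/B}c(\pi)\ch(\xi),\qquad
c\in\prod_{Z}\ \prod_{q\equiv n+1\ (2)}H^q(E_Z;o),\]
where $Z$ runs over the diffeomorphism classes of closed connected $n$-manifolds. The class $c$ is determined by $\sigma$. Such a solution vanishes on flat bundles if and only if $\int_{M/B}c(\pi)=0$ for all $\pi$. It satisfies {\rm(E)} if and only if $c=0$.
\end{theorem}

\begin{corollary}\label{counter}
Let $n$ be a positive multiple of $4$. There are solutions $\sigma_a$ $(a\in\R)$ of {\rm(T), (N), (A), (P)} which vanish on flat bundles and are real for unitary connections, and which take pairwise distinct values on a bundle $\xi$ over a product $Z\times S^1\to S^1$, with $Z$ oriented and $\xi$ trivial on every fibre.
\end{corollary}

Theorem \ref{main} also holds for arbitrary Dirac operators on even dimensional fibres (theorem \ref{dirac} below).

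Bunke and Schick \cite{BS} proved that the differential $K$-groups are determined by axioms. Freed and Lott \cite{FL} proved that two particular direct images on them, an analytic and a topological one, agree for $\mathrm{spin}^c$ fibres. Neither result characterises the direct image or the $\eta$-form. Axiomatic characterisations are known for holomorphic torsion \cite{Weng,BFL}, for higher torsion \cite{Igusa} and for bundle transfers \cite{BeS}. Three ideas are borrowed here. The rotation in \S\ref{s:exchange} is the device used by Bunke for the relative index theorem and for gluing $\eta$-invariants \cite{Bu1,Bu2}. The combination of an embedding, Bott periodicity and excision goes back to Atiyah and Singer \cite{AS} and to Becker and Gottlieb \cite{BG}. The use of a universal space without odd cohomology is as in \cite{BS}.

Section \ref{s:local} proves that $\tau$ satisfies (P) and (E); it contains all the analysis. Theorems \ref{main} and \ref{classif} are proved in section \ref{s:char}. Section \ref{s:appl} deals with the direct image, the counterexample and general Dirac operators.

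\section{Locality of the families transgression form:}\label{s:local}
\subsection{Links and the form $\tau$:}\label{s:recall}
A \emph{family} is a proper submersion $\pi\colon M\to B$ with closed $n$-dimensional fibres over a compact manifold, possibly with corners. The Euler form takes its values in $o$ and is zero for odd $n$. We recall what is needed from \cite[\S\S2.1.2, 3.1]{B1} and \cite[\S\S2.6, 2.7]{B2}. None of it uses an orientation.

A link between graded bundles $F$ and $G$ is a stable isotopy class of isomorphisms $F^+\oplus G^-\oplus H\to F^-\oplus G^+\oplus H$. If $F$ and $G$ have connections, a link has a Chern--Simons form.

Let $\nabla_{\!\xi}$ be unitary. Let $\mathcal E$ be the bundle on $B$ of fibral $\xi$-valued forms, graded by parity, and let $D$ be the fibral operator $d^{\nabla_{\!\xi}}+(d^{\nabla_{\!\xi}})^*$. By \emph{invertible data} we mean a graded hermitian bundle $F$ on $B$ and a smooth family $\Psi$ of odd selfadjoint finite rank smoothing operators on $\mathcal E\oplus F^{\mathrm{op}}$, such that $D_\Psi=(D\oplus0)+\Psi$ is invertible. They exist: add to $\mathcal E^+$ a trivial bundle $F^-$ which makes $D^+$ surjective, then add the resulting kernel $F^+$ to $\mathcal E^-$.

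The bundles $F$ so obtained are canonically linked to each other. A \emph{link to the index} is a link to one of them, hence to all. For a path of operators, one chooses invertible data over $B\times[0,1]$, and parallel transport of $F$ identifies the links to the index at the two ends. In particular this notion does not depend on metrics and connections.

The Bismut superconnection, normalised as in \cite{BL,B2}, is
\[C_t=\overline\nabla^u+\frac{\sqrt t}2D-\frac1{2\sqrt t}c(T).\]
Here $\overline\nabla^u$ is the natural unitary connection on $\mathcal E$, $T$ is the curvature of the horizontal distribution, and $c(\cdot)$ is Clifford multiplication. Adding a skew-adjoint one-form $\omega$ to $\nabla_{\!\xi}$ adds $\frac{\sqrt t}2c(\omega^Z)+\omega^H$ to $C_t$, where $\omega^Z$ and $\omega^H$ are the vertical and horizontal parts.

Let $\chi$ be a smooth increasing function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For invertible data, a unitary $\nabla_{\!F}$ and the tautological link,
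\begin{equation}\label{deftau}
\tau=\int_0^\infty\phi\Trs\Big(\frac{\partial B_t}{\partial t}e^{-B_t^2}\Big)dt,\qquad
B_t=(C_t\oplus\nabla_{\!F})+\frac{\sqrt t}2\chi(t)\Psi ,
\end{equation}
where $\phi$ divides forms of degree $2k-1$ and $2k$ by $(2\pi i)^k$. Changing $(F,\nabla_{\!F},\ell)$ by a link adds to $\tau$ the Chern--Simons form of that link; we call this the \emph{anomaly formula}. A nonunitary $\nabla_{\!\xi}$ contributes a further Chern--Simons term.

Properties (T) and (N), and additivity for direct sums, are proved in \cite{B2}. The rest of (A) is immediate from \eqref{deftau} and the anomaly formula.

\begin{lemma}\label{proj}
$\tau$ satisfies {\rm(P)}.
\end{lemma}
\begin{proof}
If $(F,\Psi)$ are invertible data for $\xi$, then $(F\otimes\zeta,\Psi\otimes1)$ are invertible data for $\xi\otimes\pi^*\zeta$. The associated superconnection is $B_t\otimes1+1\otimes\nabla_{\!\zeta}$. Its curvature is the sum of the commuting terms $B_t^2$ and $\nabla_{\!\zeta}^2$, so the integrand of \eqref{deftau} is multiplied by $\ch(\nabla_{\!\zeta})$. Chern--Simons forms of links are multiplied by the same factor.
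\end{proof}

\subsection{Exchange of two pieces of a vector bundle:}\label{s:exchange}
Let $U_0$ and $U_1$ be disjoint open subsets of $M$. Suppose that they are identified over $B$ with the same manifold $U$, and induce on it the same geometric data $g$. Let $K\subset U$ be compact and put $W=U\setminus K$. The copies in $U_i$ of these sets are denoted by $K_i$ and $W_i$.

Let $\xi$ have a unitary connection, and let $\xi_i$ be its restriction to $U_i$, viewed on $U$. Suppose given a parallel isometry $\xi_0|_W\cong\xi_1|_W$. The \emph{exchanged bundle} $\xi'$, with its metric and connection, is glued from $\xi$ on $M\setminus(K_0\cup K_1)$, from $\xi_1$ on $U_0$ and from $\xi_0$ on $U_1$. Primes will denote the objects attached to $\xi'$.

Choose a real function $\vartheta\in C_c^\infty(U)$ equal to $\frac\pi2$ near $K$. Over $U_0\cup U_1$, a section of $\mathcal E$ is a pair $(f_0,f_1)$ of sections over $U$. Put $J(f_0,f_1)=(-f_1,f_0)$. Define $R\colon\mathcal E\to\mathcal E'$ to be
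\[R=\cos\vartheta+J\sin\vartheta\quad\text{over }U_0\cup U_1,\]
and the identity elsewhere. This makes sense because $R=J$ near $K$. The map $R$ is even and unitary, and it commutes with Clifford multiplication. Moreover $R^{-1}\nabla_{\!\xi'}R=\nabla_{\!\xi}+d\vartheta\,J$, where $d\vartheta$ has compact support in $W$. Hence
\begin{equation}\label{conj}
R^{-1}C'_tR=C_t+\Big(\frac{\sqrt t}2c(d^Z\vartheta)+d^H\vartheta\Big)J .
\end{equation}

The odd selfadjoint operators $D_s=D+s\,c(d^Z\vartheta)J$, for $s\in[0,1]$, join $D$ to $R^{-1}D'R$. They differ from $D$ by operators which are bounded on every Sobolev space, so they admit invertible data over $B\times[0,1]$. This path turns a link $\ell$ to the index of $\xi$ into a link $\ell'$ to the index of $\xi'$. The result does not depend on $\vartheta$, which ranges over a convex set. The precise meaning of (E) is
\[\sigma(\pi,g,\xi',\nabla_{\!\xi'},F,\nabla_{\!F},\ell')=\sigma(\pi,g,\xi,\nabla_{\!\xi},F,\nabla_{\!F},\ell).\]

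\subsection{Invariance of $\tau$ under exchanges:}
\begin{proposition}\label{exch}
$\tau$ satisfies {\rm(E)}.
\end{proposition}
\begin{proof}
By the anomaly formula it suffices to treat one choice of $(F,\nabla_{\!F},\ell)$. Take invertible data for $(D_s)$ over $\widetilde B=B\times[0,1]$. We may assume that their bundle is the pullback of a hermitian bundle $F$ on $B$, and we give it a pulled back unitary connection. Put
\begin{align*}
\widetilde C_t&=ds\,\partial_s+C_t+s\Big(\frac{\sqrt t}2c(d^Z\vartheta)+d^H\vartheta\Big)J,\\
\widetilde B_t&=(\widetilde C_t\oplus\nabla_{\!F})+\frac{\sqrt t}2\chi(t)\Psi .
\end{align*}
By \eqref{conj}, the restrictions of $\widetilde B_t$ to $s=0$ and $s=1$ are the superconnections which define the two sides of (E), the second one conjugated by $R$. For $0<s<1$ the operator $\widetilde C_t$ is not differential, since $J$ couples $W_0$ and $W_1$. We therefore construct its heat kernel.

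\smallskip\noindent\underline{Two local models:} Let $L\subset W$ be the support of $d\vartheta$, with copies $L_0$ and $L_1$. Outside $L_0\cup L_1$, $\widetilde C_t$ equals $C_t^{(1)}=ds\,\partial_s+C_t$.

Now regard $\vartheta$ as a function on $M$ supported in $U_0$. Let $C^{(2)}_t$ be the Bismut superconnection, for the family $M\times[0,1]\to\widetilde B$, of the bundle $\xi\oplus\xi$ with the connection $\nabla_{\!\xi}\oplus\nabla_{\!\xi}+s\,d\vartheta\,J$. Here $J$ is the constant rotation of the two summands. Sections of $\xi$ over $W_0\cup W_1$ are sections of $\xi\oplus\xi$ over $W_0$, and under this identification $\widetilde C_t$ equals $C_t^{(2)}$.

For both models, the pointwise supertrace of the heat kernel on the diagonal has no $ds$ component. This is clear for $C^{(1)}_t$. The pointwise gauge transformation $e^{s\vartheta J}$ conjugates $C_t^{(2)}$ to $(C_t\oplus C_t)+ds(\partial_s-\vartheta J)$. Since $ds\wedge ds=0$ and $J$ commutes with $C_t\oplus C_t$, the $ds$ component of the heat kernel of this superconnection has the form $Q\otimes J$. Its pointwise supertrace vanishes because $\operatorname{Tr}J=0$.

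\smallskip\noindent\underline{Small time:} Put $\mathcal F=\widetilde C_1^2$ and $\mathcal F_i=(C_1^{(i)})^2$. Choose $\rho_2\in C_c^\infty(W)$ equal to $1$ near $L$. View it on both copies of $W$ and put $\rho_1=1-\rho_2$. Choose $\rho_i'$ equal to $1$ near the support of $\rho_i$, with $\rho'_1=0$ near $L_0\cup L_1$ and $\rho_2'\in C_c^\infty(W)$. The operator $Q_u=\sum_i\rho_i'e^{-u\mathcal F_i}\rho_i$ tends to the identity as $u\to0$, and
\[(\partial_u+\mathcal F)Q_u=\sum_i[\mathcal F_i,\rho'_i]\,e^{-u\mathcal F_i}\rho_i .\]
The $\mathcal F_i$ are curvatures of ordinary Bismut superconnections, and the supports of $d\rho_i'$ and $\rho_i$ are disjoint. So the kernel of the right hand side is $O(u^\infty)$ with all its derivatives.

The Volterra series (\cite[\S\S2.4, 2.7 and the appendix to Ch.~9]{BGV}) then constructs $e^{-u\mathcal F}$. Its kernel is smooth in all variables, and differs from that of $Q_u$ by $O(u^\infty)$. The operator $e^{-\widetilde C_t^2}$ is obtained from $e^{-t\mathcal F}$ by multiplying the component of form degree $k$ by $t^{-k/2}$. By the preceding step, and since $\nabla_{\!F}$ is pulled back from $B$,
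\begin{equation}\label{small}
\int_{[0,1]}\ch(\widetilde B_t)=O(t^\infty)\qquad(t\to0),
\end{equation}
where $\ch(\widetilde B_t)=\phi\Trs e^{-\widetilde B_t^2}$. For all $t$, $\widetilde B_t^2$ differs from $\widetilde C_t^2\oplus\nabla_{\!F}^2$ by smoothing operators. A second Volterra series therefore gives its heat kernel.

\smallskip\noindent\underline{Large time:} For $t\geq1$ we have $\widetilde B_t^2=tH+N_t$, where $H=\frac14(D_s)_\Psi^2$ has a positive lower bound. The term $N_t$ has positive form degree and order at most one, so that $\|N_tH^{-1/2}\|=O(\sqrt t)$. The Duhamel expansion of $e^{-\widetilde B_t^2}$ is a finite sum of integrals over simplices of
\[e^{-u_0tH}N_te^{-u_1tH}\cdots N_te^{-u_ktH},\qquad u_0+\dots+u_k=1 .\]
Each factor $N_te^{-u_itH}$ has norm $O(u_i^{-1/2})$, which is integrable. At least one $u_i$ is $\geq\frac1{k+1}$, and the corresponding factor has exponentially small trace norm. Hence
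\begin{equation}\label{large}
\ch(\widetilde B_t)\longrightarrow0\qquad(t\to\infty)
\end{equation}
uniformly on $\widetilde B$.

\smallskip\noindent\underline{Conclusion:} The supertrace still vanishes on supercommutators with smoothing operators, so the usual transgression formula holds. That is, the form
\[\alpha=\int_{t_0}^{t_1}\phi\Trs\Big(\frac{\partial\widetilde B_t}{\partial t}e^{-\widetilde B_t^2}\Big)dt\]
satisfies $d\alpha=\ch(\widetilde B_{t_0})-\ch(\widetilde B_{t_1})$. By Stokes' formula,
\[\alpha|_{s=1}-\alpha|_{s=0}-\int_{[0,1]}\big(\ch(\widetilde B_{t_0})-\ch(\widetilde B_{t_1})\big)\]
is exact. Let $t_0\to0$ and $t_1\to\infty$. By \eqref{deftau}, \eqref{small} and \eqref{large}, the difference of the two sides of (E) is a smooth form which is a uniform limit of exact forms. Its integral over every smooth cycle vanishes, so it is exact.
\end{proof}

\section{Characterisation of the transgression form:}\label{s:char}
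\subsection{The difference of two transgressions:}
To treat $\tau$ and the direct image together, let $h$ be one of the two functors
\[h(X)=H^{\odd}(X;\C)\qquad\text{or}\qquad h(X)=H^{\odd}(X;\C)/\ch K^1(X),\]
on compact spaces of the homotopy type of a finite complex. Each is a module over $K^0(X)$ through the Chern character. We use two properties, which hold compatibly for $H^{\odd}$ and for $K^1$, and hence for $h$.
\begin{itemize}
\item If a cofibration $X'\subset X$ has a retraction, then $h(X/X')$ is identified with the kernel of $h(X)\to h(X')$.
\item If $N$ is even and $\beta\in K^0_c(\R^N)$ is the Bott class, then $x\mapsto x\times\ch\beta$ is injective from $h(X)$ to $h(X\times S^N)$.
\end{itemize}

\begin{definition}
A \emph{defect} is a collection of $K^0(B)$-linear maps $\delta_\pi\colon K^0(M)\to h(B)$, one for each family, which commutes with pullbacks and is additive for disjoint unions. It is \emph{local} if $\delta_\pi(\xi')=\delta_\pi(\xi)$ for every exchange.
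\end{definition}

\begin{lemma}\label{defect}
If $\sigma$ satisfies {\rm(T), (N), (A), (P)}, then $\sigma-\tau$ is a defect with values in $H^{\odd}$. It is local if $\sigma$ satisfies {\rm(E)}.
\end{lemma}
\begin{proof}
By (T), $\delta=\sigma-\tau$ is a cohomology class. By (N) applied on $B\times[0,1]$, it does not depend on $g$ or on the connections.

Let $(F,\ell)$ and $(G,\ell_G)$ be two representatives of the index. The link between them is given by an isomorphism $F^+\oplus G^-\oplus H\cong G^+\oplus F^-\oplus H$. Add $G^-\oplus H$ to both parts of $F$, and $F^-\oplus H$ to both parts of $G$. The two representatives become isomorphic together with their links. By (A) and (N), $\delta$ thus depends only on $\pi$ and on the isomorphism class of $\xi$. The remaining assertions follow from (A), (P) and (E), which hold for $\tau$ by section \ref{s:local}.
\end{proof}

A defect extends to pullbacks of $\pi$ by continuous maps $f\colon X\to B$, for $X$ as above. Choose a homotopy equivalence $u\colon X'\to X$ from a compact manifold with boundary, and deform $fu$ to a smooth map. Transport a class of $K^0(X\times_BM)$ to the resulting smooth family, apply $\delta$, and identify $h(X')$ with $h(X)$. Any two choices are related by a smooth family over a cylinder. So the result is independent of the choices, and is natural for maps over $B$.

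\begin{lemma}\label{excision}
Let $\delta$ be local. Let $\pi_i\colon M_i\to B$ $(i=0,1)$ be two families which contain the same manifold $U$ as an open subset over $B$. For $x\in K^0_c(U)$, extended by zero, one has $\delta_{\pi_0}(x)=\delta_{\pi_1}(x)$.
\end{lemma}
\begin{proof}
Write $x=[\zeta]-[\C^r]$, where $\zeta$ is trivialised outside a compact set $K\subset U$. Give $\zeta$ a metric and a unitary connection which are trivial outside $K$, enlarging $K$ if necessary. Extend it trivially to a bundle $\zeta_i$ on $M_i$. After shrinking $U$ around $K$, choose geometric data on $M_0$ and $M_1$ which agree on $U$. On $M_0\sqcup M_1$, exchange turns $\zeta_0\sqcup\C^r$ into $\C^r\sqcup\zeta_1$. Additivity gives the result.
\end{proof}

\subsection{Reduction to a neighbourhood of the diagonal:}\label{s:diag}
Let $N>n$ be even. For a map $y$ from a locally compact space $Y$ to $\R^N$ with compact zero set, let $\beta(y)\in K^0_c(Y)$ be the pullback by $y$ of the Bott complex, which is exact outside $0$. This class is the extension by zero of its analogue on any open neighbourhood of $y^{-1}(0)$. It is invariant under homotopies of $y$ whose total zero set is compact.

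Fix a family $\pi$. For large $N$, choose $j\colon M\to\R^N$ which embeds every fibre. Put $V=dj(TZ)$ and $\nu=V^\perp$, and give the fibres the induced metric. For small $\varepsilon$, the map $(m,w)\mapsto(\pi(m),j(m)+w)$ identifies
\[A=\{(m,w)\in\nu:\ |w|<\varepsilon\}\]
with an open subset of $B\times\R^N$. Its one point compactification $A^+$ is the Thom space of $\nu$. Let $\kappa\colon B\times S^N\to A^+$ be the collapse map.

Let $p\colon P\to M$ be the sphere bundle $S(\nu\oplus\R)$, viewed as the fibrewise compactification of $A\to M$. The section at infinity is a retract of $P$, with quotient $A^+$, so that $h(A^+)\subset h(P)$. On $Y=A\times_BM$ put
\[y(m,w,m')=j(m)+w-j(m'),\qquad b=\beta(y)\in K^0_c(Y).\]
The zero set of $y$ is $\{w=0,\ m'=m\}$. Extend $b$ by zero to the family $P\times_BM\to P$. For a defect $\delta$, the class $\delta(b)\in h(P)$ vanishes on the section at infinity. It therefore defines
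\[\gamma=\delta(b)\in h(A^+).\]

\begin{lemma}\label{reduction}
For every $\xi\in K^0(M)$,
\[\delta_\pi(\xi)\times\ch\beta=\kappa^*\big(\ch(p^*\xi)\,\gamma\big)\qquad\text{in }h(B\times S^N).\]
\end{lemma}
\begin{proof}
Let $X$ be the fibrewise one point compactification of $A\to B$. It is obtained by attaching the disc bundle of $\nu$ to $B$. So it has the homotopy type of a finite complex, $B$ is a retract of it, and $X/B=A^+$. There are collapse maps over $B$,
\[B\times S^N\longrightarrow X\longleftarrow P,\]
which are the identity on $A$. Let $x\in K^0_c(Y)$ be the product of $b$ with the pullback of $\xi$ by $m'$. Extend it by zero over each of the three bases. These extensions correspond under the collapse maps. The one over $X$ vanishes over $B$, so its defect is a class $\gamma_\xi\in h(A^+)$. We compute the two pullbacks of $\gamma_\xi$.

Over $B\times S^N$ the total space is $M\times S^N$, and the class is $\xi\cdot\beta(z-j(m'))$ with $z\in\R^N$. The homotopy $z-rj(m')$, $r\in[0,1]$, shows that it equals $\xi\times\beta$. By naturality and linearity, $\kappa^*\gamma_\xi=\delta_\pi(\xi)\times\ch\beta$.

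On a tubular neighbourhood of the zero set of $y$, the maps $m$ and $m'$ to $M$ are homotopic. So over $P$ the class is $p^*\xi\cdot b$. By linearity, $\gamma_\xi=\ch(p^*\xi)\,\gamma$.
\end{proof}

We shall need a normal form for $b$. The family $P\times_BM\to P$ has the section $m'=m$. The fibral exponential map $m'=\exp_mv$ identifies a neighbourhood $U$ of this section with a ball bundle in $p^*V$. On $U|_A$ one has $y=w-v+O(|v|^2)$, and $|w-v|^2=|w|^2+|v|^2$. If the balls are small, the linear homotopy from $y$ to $w-v$ therefore creates no new zero. Thus
\begin{equation}\label{normal}
b\ \text{ is the extension by zero of }\ \beta(w-v)\in K^0_c(U).
\end{equation}

\subsection{Vanishing of local defects:}
Let $\Gr$ be the Grassmannian of $n$-planes in $\R^N$. Let $V_0$ be its tautological bundle and $\nu_0=V_0^\perp$.

\begin{lemma}\label{grass}
The Thom space of $\nu_0$ has no odd cohomology with coefficients in $\C$.
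\end{lemma}
\begin{proof}
Its reduced cohomology in degree $q+N-n$ is $H^q(\Gr;o(\nu_0))$, where $o(\nu_0)$ is the orientation system. By averaging, this group is computed by $SO(N)$-invariant twisted forms.

If $n$ is odd, then $-1\in SO(N)$ acts trivially on $\Gr$ and by $(-1)^{N-n}=-1$ on $o(\nu_0)$. So there is no nonzero invariant form.

If $n$ is even, the map equal to $1$ on a plane $V$ and to $-1$ on $V^\perp$ lies in $SO(N)$. It acts by $-1$ on $T_V\Gr=\mathrm{Hom}(V,V^\perp)$ and trivially on the orientation line of $V^\perp$. So invariant forms have even degree $q$, and $q+N-n$ is even.
\end{proof}

\begin{proposition}\label{vanish}
Every local defect is zero.
\end{proposition}
\begin{proof}
By lemma \ref{reduction} and the injectivity of multiplication by $\ch\beta$, it suffices to show that $\gamma=0$. Let $S\to P$ be the sphere bundle $S(p^*V\oplus\R)$. It is a family with $n$-dimensional fibres which contains the ball bundle $U$. By \eqref{normal} and lemma \ref{excision}, $\gamma$ is the defect of the class $\beta(w-v)$ on $S$.

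The base $P$, the family $S$ and this class are constructed from the subbundle $V\subset M\times\R^N$ alone. They are the pullbacks, under the Gauss map $M\to\Gr$, of the same objects constructed from $V_0$. The defect of the universal class vanishes on the section at infinity of $S(\nu_0\oplus\R)\to\Gr$. It thus belongs to $h$ of the Thom space of $\nu_0$, which is zero by lemma \ref{grass}. Hence $\gamma=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The form $\tau$ has the five properties by \S\ref{s:recall}, lemma \ref{proj} and proposition \ref{exch}. Any other solution differs from it by a local defect (lemma \ref{defect}), which vanishes by proposition \ref{vanish}.
\end{proof}

\begin{remark*}
Linearity was used twice in lemma \ref{reduction}: for $\beta$, and to factor out $\xi$. The second use can be avoided by carrying $\xi$ along to the product of $\Gr$ with a complex Grassmannian, over which the Thom space still has no odd cohomology. So uniqueness needs (P) only for bundles pulled back from an even sphere, that is, only compatibility with Bott periodicity. We do not know whether this last condition can be replaced by nullity on flat bundles.

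If one admits only families with oriented fibres, the proof works for even $n$ with the oriented Grassmannian. For odd $n$, $\tau$ is then determined by the vanishing property of \cite[\S2.7.3]{B2}.
\end{remark*}

\subsection{Transgressions without the exchange property:}
\begin{proof}[Proof of theorem \ref{classif}]
Let $\delta=\sigma-\tau$, a defect with values in $H^{\odd}$. With the notation of \S\ref{s:diag}, put
\[c(\pi,j)=\int_{A/M}\gamma\ \in H^\bullet(M;o),\]
using $o(\nu)\cong o(TZ)$. The degrees of this class are congruent to $n+1$ modulo $2$. Integrating the formula of lemma \ref{reduction} over $S^N$ gives, with compatible orientation conventions,
\begin{equation}\label{repr}
\delta_\pi(\xi)=\int_{M/B}c(\pi,j)\ch(\xi).
\end{equation}
The construction of $\gamma$ commutes with base change. So \eqref{repr} holds on every pullback of $\pi$, with the pullback of the class $c(\pi,j)$.

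At most one class has this property. Indeed, suppose that $\int c\ch(x)=0$ for all $K$-classes $x$ on all pullbacks of $\pi$, and take $x=b$ over $P$. By \eqref{normal}, $\ch(b)$ is, up to sign, the Thom class of $V\oplus\nu=M\times\R^N$. Integrating $c\ch(b)$ first along $V$ and then along $\nu$ gives $\pm c$. Hence $c=0$. It follows that $c(\pi)=c(\pi,j)$ is independent of $j$, commutes with pullbacks, and is compatible with disjoint unions.

For a fixed connected fibre $Z$, such natural classes are the elements of $\prod_qH^q(E_Z;o)$. This is because every finite subcomplex of $B\mathrm{Diff}(Z)$ is modelled by a family over a compact manifold, and cohomology with coefficients in a field is the inverse limit over these subcomplexes.

A general family factors as $M\to B_1\to B$, where $M\to B_1$ has connected fibres and $B_1\to B$ is a finite covering. Over a suitable finite covering of $B$, it becomes a disjoint union of pullbacks of $M\to B_1$. Finite coverings are injective in cohomology with these coefficients, so $c(\pi)=c(M\to B_1)$. Conversely, this rule extends any element of the product in the theorem to all families. The corresponding form $\tau+\int c\ch(\xi)$ clearly satisfies (T), (N), (A) and (P).

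The Chern character of a flat bundle is its rank, and $\tau$ vanishes on flat bundles \cite[\S2.7.2]{B2}. So $\sigma$ vanishes on them if and only if $\int_{M/B}c(\pi)=0$ for all $\pi$. The last assertion follows from theorem \ref{main} and the uniqueness of $c$.
\end{proof}

\section{Applications:}\label{s:appl}
\subsection{Uniqueness of the direct image for free multiplicative $K$-theory:}
The group $\Khat(M)$ is generated by triples $(\xi,\nabla_{\!\xi},\alpha)$, where $\alpha$ is an odd form modulo exact forms. The relations are direct sum and change of connection, the latter being compensated by a Chern--Simons form. One has $\widehat{\ch}(\xi,\nabla_{\!\xi},\alpha)=\ch(\nabla_{\!\xi})-d\alpha$, and there is an exact sequence \cite[\S2.3]{B1}
\begin{equation}\label{seq}
K^1(M)\xrightarrow{\ \ch\ }\Omega^{\odd}(M)/d\Omega^{\mathrm{even}}(M)\longrightarrow\Khat(M)\longrightarrow K^0(M)\longrightarrow0 .
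\end{equation}
A bundle $\zeta$ with connection acts by tensor product on $(\xi,\nabla_{\!\xi})$, and by multiplication with $\ch(\nabla_{\!\zeta})$ on $\alpha$. The direct image of \cite[\S3.1]{B2} is
\[\pi_!^{\Eu}(\xi,\nabla_{\!\xi},\alpha)=\Big(F^+,\nabla_{\!F^+},\int_{M/B}e(\nabla_{\!TZ})\alpha\Big)-(F^-,\nabla_{\!F^-},\tau).\]
In theorem \ref{direct}, invariance under exchanges means $\pi_!(\xi',\nabla_{\!\xi'},0)=\pi_!(\xi,\nabla_{\!\xi},0)$. No link occurs in this condition.

\begin{proof}[Proof of theorem \ref{direct}]
The map $\pi_!^{\Eu}$ has the stated properties because $\tau$ satisfies (T), (N), (A), (P) and (E).

Let $\pi_!$ be another solution and put $\delta=\pi_!-\pi_!^{\Eu}$. Each $\delta(x)$ has zero image in $K^0(B)$ and zero Chern character form. By \eqref{seq} it lies in
\[h(B)=H^{\odd}(B;\C)/\ch K^1(B).\]
This functor is homotopy invariant. Naturality on $B\times[0,1]$ then shows that $\delta$ does not depend on $g$. It also shows that $\delta$ vanishes on $(0,0,\alpha)$, which is joined to $0$ by $(0,0,s\alpha)$. By \eqref{seq}, $\delta$ factors through $K^0(M)$. It is thus a local defect with values in $h$, and proposition \ref{vanish} applies.
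\end{proof}

\subsection{Insufficiency of the earlier axioms:}
\begin{proof}[Proof of corollary \ref{counter}]
Consider the group $\Gamma=\langle u,v\mid uvu^{-1}=v^2\rangle$. Its commutator subgroup is $\Z[\frac12]$, on which $u$ acts by multiplication by $2$. Since $n\geq4$, there is a closed oriented $n$-manifold $Z$ with fundamental group $\Gamma$. After connected sums with copies of $\C P^{n/2}$, we may assume that its signature is positive. Every family with fibre $Z$ is then canonically oriented, by requiring positive signature.

For such a family, the groups $\pi_1(Z_m,m)$ form a local system on $M$, where $Z_m$ is the fibre through $m$. Their commutator subgroups, tensored with $\R$, form a flat real line bundle. The logarithm of the absolute value of its holonomy is a natural class $\theta\in H^1(M;\R)$. On the loop $u$ in a fibre it takes the value $\pm\log2$.

With the canonical orientation, $\theta$ defines an element of $H^1(E_Z;o)$. Take the zero class for all other connected fibres, and put
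\[\sigma_a=\tau+a\int_{M/B}\theta\ch(\xi).\]
Since $1\equiv n+1$ modulo $2$, theorem \ref{classif} shows that $\sigma_a$ satisfies (T), (N), (A) and (P). It vanishes on flat bundles, because $\int_{M/B}\theta=0$ for reasons of degree. It is real whenever $\tau$ is.

Now let $M=Z\times S^1\to S^1$, and let $C\subset Z$ be an embedded circle representing $u$. The circle $C\times\{1\}$ has a trivial normal bundle of rank $n$ in $M$, which gives a collapse map $M\to S^n$. Let $\xi$ be the pullback of a bundle on $S^n$ whose reduced class is the Bott generator. It is trivial on the fibres far from $1$, hence on all fibres. The class $\ch(\xi)-\operatorname{rk}\xi$ is, up to sign, Poincar\'e dual to $C\times\{1\}$. Therefore
\[\int_{S^1}(\sigma_a-\tau)=\pm a\log2 .\qedhere\]
\end{proof}

If $a\log2\notin\Z$, then $\sigma_a$ also defines a direct image on $\Khat$ different from $\pi_!^{\Eu}$. So invariance under exchanges cannot be omitted from theorem \ref{direct} either.

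\subsection{Other Dirac operators:}
Let $n$ be even. Replace $\Lambda^\bullet T^*Z\otimes\xi$ by any graded Dirac bundle $E$, that is, a graded hermitian module over the Clifford algebra of $TZ$ with a unitary Clifford connection. In (T), replace $e(\nabla_{\!TZ})\ch(\nabla_{\!\xi})$ by the local index form $\widehat A(\nabla_{\!TZ})\ch(E/S)$ of \cite[Ch.~10]{BGV}. Exchanges are defined as before, from an isomorphism of Dirac bundles over $W$.

Formula \eqref{deftau} and the anomaly formula define the $\eta$-form in this setting. It satisfies (T), (N) and (A) by Bismut's local index theorem \cite[Theorems 10.23 and 10.32]{BGV} and the deformation argument of \cite[\S2.6]{B2}; see also \cite{Bu3,FL}.

\begin{theorem}\label{dirac}
For graded Dirac bundles on families with fibres of even dimension $n$, the $\eta$-form is the only solution of {\rm(T), (N), (A), (P), (E)}.
\end{theorem}
\begin{proof}
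The proofs of lemma \ref{proj} and proposition \ref{exch} use no special property of the Euler operator. So the $\eta$-form is a solution.

As in lemma \ref{defect}, the difference with another solution is a class $\delta_\pi(E)\in H^{\odd}(B;\C)$. It is additive and depends only on $\pi$ and on the deformation class of the Clifford module $E$. For fixed $E$, the maps $x\mapsto\delta(E\otimes x)$ on the pullbacks of $\pi$ are natural and linear. This is all that lemma \ref{reduction} uses, so it suffices to show that $\delta(E\otimes b)=0$ over $P$.

Write $\Lambda$ for $\Lambda^\bullet T^*Z\otimes\C$, the regular Clifford module. A surjection onto $E$ from a trivial graded bundle $\C^{k|k}$ extends to a surjection of graded Clifford modules $\Lambda\otimes\C^{k|k}\to E$. Thus $\Lambda\otimes\C^{k|k}\cong E\oplus E^\perp$. After a deformation on $P\times_BM$, we may assume that on the balls of $U$ the metric is flat and this splitting is constant.

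By \eqref{normal}, $b=[\zeta]-[\C^r]$, where $\zeta$ is the pullback by $w-v$ of a fixed bundle on $\R^N$, trivialised outside a small ball. The Clifford modules
\[E_1=(E\otimes\zeta)\oplus(E^\perp\otimes\C^r)\qquad\text{and}\qquad E_2=\Lambda\otimes\C^{k|k}\otimes\C^r\]
agree outside a compact subset of $U$, and $\delta(E\otimes b)=\delta(E_1)-\delta(E_2)$. The module $E_2$ is also defined on the sphere bundle $S\to P$, given a rotation invariant metric which is flat on $U$. An exchange, as in lemma \ref{excision}, therefore moves this difference to $S$.

On $S$ all the data are pulled back from the compact manifold $\mathcal X$ of pairs $(V,E)$, where $V\in\Gr$ and $E$ is a graded Clifford submodule of $\Lambda^\bullet V^*\otimes\C^{k|k}$. As in proposition \ref{vanish}, it remains to see that the Thom space of $\nu_0$ over $\mathcal X$ has no odd cohomology.

Let $\mathcal X^+$ be the double covering on which $V$ is oriented. Since $n$ is even, there are exactly two irreducible graded Clifford modules. So $\mathcal X^+$ fibres over the oriented Grassmannian, with connected structure group $SO(n)$, and the fibre is a disjoint union of products of two complex Grassmannians. The base has no odd cohomology, by the symmetry used in lemma \ref{grass}, and neither has the fibre. Hence $\mathcal X^+$ has none. On $\mathcal X^+$ the bundle $\nu_0$ is oriented and of even rank, so its Thom space has no odd cohomology. The cohomology of the Thom space over $\mathcal X$ injects into this one, which completes the proof.
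\end{proof}

\end{document}
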